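# Fold, then filter: a short proof that slice graphs can be transitively reduced

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Oliveira Oliveira proved that every slice graph can be turned into a Hasse diagram generator with the same partial order language. We give a short, self-contained proof in two steps. First we generate all ways of deleting edges that leave the order unchanged; these are described by order-preserving self-maps of single slices. Then we discard the results that are not Hasse diagrams, using the subset construction. Parallel edges need no separate treatment, and the original size bound is retained. As a supplement, we show that the construction is asymptotically optimal: the worst-case blow-up at width $s$ is $2^{(1/4+o(1))s^2}$.

## 1. Introduction

A slice graph is a finite automaton that builds directed acyclic graphs (DAGs) one vertex at a time. It is a *Hasse diagram generator* if every DAG it builds is a Hasse diagram.

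**Previous results.** The main theorem of de Oliveira Oliveira [1, Theorem 2] says that every slice graph has a Hasse diagram generator with the same partial order language. For an input with $n$ nodes and width $s$, the construction gives $n\,2^{O(s^2)}$ nodes [1, Corollary 1] and preserves weak saturation [1, Proposition 1]. Such generators are used in the verification and synthesis of Petri nets [1, 2, 3].

The proof in [1], the only published one I know, identifies the redundant edges by local rules. It introduces a four-valued colouring of pairs of edges, subject to five conditions, and proves that this colouring is unique and marks exactly the redundant edges. This settles the case of simple DAGs. Parallel edges require a second round, with two partitions per slice, four more conditions, and new versions of the lemma and the construction.

One could also derive existence from the equivalence of finite automata and monadic second-order logic. That moves the work into the cited theorem and does not by itself give the size bound.

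**What is new.** Our proof has no rule for deciding which edges to delete. It allows every harmless deletion and then filters the outcomes.

A filter that keeps only Hasse diagrams was already known [2]. As noted in [1, Section 4], it does not suffice, since it may discard the whole language. Our observation is that it does suffice once the language has been closed under harmless deletions, and that this closure needs just one local condition: *preserve reachability*. We prove both steps from scratch in Section 3. The colouring axioms, the uniqueness argument, the partitions and the case of parallel edges all disappear, as does the assumption of a unique source and sink.

Section 4, which is not needed for the main theorem, sharpens $2^{O(s^2)}$ to $2^{(1/4+o(1))s^2}$ and proves a matching lower bound. I know of no earlier lower bound.

## 2. Definitions and statement

The model is that of [1], where all slices are taken to be unit slices.

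A **slice** consists of one labelled **event**, **in-ports** numbered $1,\dots,k$, **out-ports** numbered $1,\dots,l$, and directed **wires**. A wire goes from an in-port to the event, from the event to an out-port, or from an in-port to an out-port. Every port lies on exactly one wire. The slice is **initial** if $k=0$ and **final** if $l=0$. Its **width** is $\max(k,l)$.

A **word** is a sequence $S_1\cdots S_m$ of slices in which $S_1$ is initial, $S_m$ is final, and $S_i$ has as many out-ports as $S_{i+1}$ has in-ports. We identify these two sets of ports by number and call the result a **cut**. The wires then join up into the **edges** of a DAG on the events, possibly with parallel edges. We regard ports as points marked on the edges. The **order** of the word is the labelled partial order on its events given by reachability.

Since all wires run from left to right, a path between two events contains exactly one port of each cut between them, and no other ports. All paths in this paper are directed.

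A **slice graph** $\mathcal G$ is a finite digraph whose nodes $x$ are labelled by slices $S_x$, such that for every arc $x\to y$ the slice $S_x$ has as many out-ports as $S_y$ has in-ports. Its width is the largest width of a label. A walk is **accepted** if its first label is initial and its last label is final. We write $L(\mathcal G)$ for the set of words spelled by accepted walks, and $L_{PO}(\mathcal G)$ for the set of their orders, up to isomorphism.

A **detour** for an edge $e$ is a path other than $e$ with the same ends. In particular, a parallel edge is a detour. A word is **Hasse** if none of its edges has a detour, that is, if its DAG is simple and transitively reduced. A **Hasse diagram generator** is a slice graph all of whose words are Hasse.

To delete edges from a word, we delete their wires and ports and renumber the remaining ports of each cut in increasing order. A **thinning** of a word is obtained by deleting a set of edges, possibly empty, without changing the order. Every word has a Hasse thinning: as long as some edge has a detour, delete one such edge.

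**Theorem 1.** *From a slice graph $\mathcal G$ with $n$ nodes and width at most $s$, where $s\ge1$, one can construct a slice graph $\mathcal H$ with at most $n\,s^{2s}\,2^{s^2}$ nodes and width at most $s$ such that*

$$L(\mathcal H)=\{\text{Hasse thinnings of words in }L(\mathcal G)\}.$$

*In particular, $\mathcal H$ is a Hasse diagram generator and $L_{PO}(\mathcal H)=L_{PO}(\mathcal G)$.*

## 3. The proof

### Step 1: fold

A **fold** of a slice $S$ is a map $h$ that fixes the event, sends in-ports to in-ports and out-ports to out-ports, and preserves reachability:

> for every wire $a\to b$, there is a path in $S$ from $h(a)$ to $h(b)$.

For example, a fold may lay a wire that bypasses the event onto a path through the event.

Let $h(S)$ be the subgraph of $S$ induced by the image of $h$, with its ports renumbered in increasing order. This is again a slice. Indeed, each port of the image is an end of one of the paths above, and the only possible inner point of such a path is the event, so the port keeps its wire.

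**Lemma 1.** *The thinnings of a word $w=S_1\cdots S_m$ are exactly the words $h_1(S_1)\cdots h_m(S_m)$, where each $h_i$ is a fold of $S_i$ and consecutive folds agree on their common cut.*

*Proof.* Such folds combine into a single map $h$. Let $e$ be an edge from $u$ to $v$, with ports $p_1,\dots,p_r$. In the sequence
$$u,\ h(p_1),\ \dots,\ h(p_r),\ v$$
each term is reachable from the previous one. So $h(p_1),\dots,h(p_r)$ are the ports of a path $P_e$ from $u$ to $v$. Folding therefore keeps exactly the edges that lie on some $P_e$. The order is unchanged, because $P_e$ can stand in for $e$.

Conversely, take a thinning of $w$. For each edge $e$ of $w$ choose a path $P_e$ of surviving edges with the same ends, taking $P_e=e$ if $e$ survives. Let $h$ fix the events and send each port of $e$ to the port of $P_e$ in the same cut. If $a\to b$ is a wire of $e$, then $h(a)$ precedes $h(b)$ on $P_e$. So $h$ is a fold on every slice, and the ports in its image are exactly those of the surviving edges. ∎

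Define a slice graph $\mathcal F$ as follows.

- Its nodes are the pairs $(x,h)$, where $x$ is a node of $\mathcal G$ and $h$ is a fold of $S_x$. The label of $(x,h)$ is $h(S_x)$.
- There is an arc $(x,h)\to(x',h')$ if $x\to x'$ is an arc of $\mathcal G$ and $h,h'$ agree on the common cut.

The slice $h(S_x)$ is initial, or final, exactly when $S_x$ is. So by Lemma 1, $L(\mathcal F)$ is the set of all thinnings of words in $L(\mathcal G)$. A slice has at most $s^s\cdot s^s$ folds, so $\mathcal F$ has at most $n\,s^{2s}$ nodes.

### Step 2: filter

**Lemma 2.** *From a slice graph $\mathcal F$ with $N$ nodes and width at most $s$, one can construct a slice graph $\mathcal H$ with at most $N2^{s^2}$ nodes, using no new slices, whose words are exactly the Hasse words of $\mathcal F$.*

*Proof.* A nondeterministic automaton can look for an edge with a detour by following the two side by side. Its state is a pair $(p,q)$ of ports of the current cut. On reading a slice it may:

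- *start* at any pair of distinct out-ports that are wired from the event;
- *continue* from in-ports $(p,q)$ to out-ports $(p',q')$, if $p\to p'$ is a wire and the slice contains a path from $q$ to $q'$;
- *succeed* from in-ports $(p,q)$, if both are wired to the event.

In a successful run, the first coordinate traces an edge and the second traces a detour for it. Conversely, an edge and a detour for it leave their common tail through different ports, so they give a successful run.

Now apply the subset construction [4].

- The nodes of $\mathcal H$ are the pairs $(y,R)$, where $y$ is a node of $\mathcal F$ and $R$ is a set of pairs of in-ports of $S_y$, none of which succeeds on $S_y$. The label of $(y,R)$ is $S_y$.
- There is an arc $(y,R)\to(y',R')$ if $y\to y'$ is an arc of $\mathcal F$ and $R'$ is the set of all pairs obtained on $S_y$ by starting, or by continuing from a pair in $R$.

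An initial slice has no in-ports, so there $R=\varnothing$. From then on, $R$ is the set of current states of all runs started so far. Hence an accepted walk of $\mathcal F$ lifts to $\mathcal H$ exactly when no run succeeds on its word, that is, when the word is Hasse. Every accepted walk of $\mathcal H$ is such a lift. ∎

Applying Lemma 2 to the slice graph $\mathcal F$ of Step 1 proves Theorem 1. ∎

### The accompanying properties

The other properties of the reduction in [1] follow directly.

**Running time.** All nodes and arcs can be listed in time polynomial in $n$ and $2^{s^2}$. This is polynomial in $n$ when $s=O(\sqrt{\log n})$.

**Non-degeneracy.** In [1], the event of a non-initial slice is required to have an incoming wire, and the event of a non-final slice an outgoing wire. We did not assume this. If the input satisfies it, so does the output, because a fold sends a wire into (out of) the event to a wire into (out of) the event.

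**Saturation.** A slice graph is *weakly saturated* if, for each DAG it generates and each topological ordering of that DAG, one of its words presents the DAG in that ordering. Thinning changes neither the set of topological orderings nor the sequence of events, so weak saturation passes from $\mathcal G$ to $\mathcal H$.

Full *saturation*, meaning that all words presenting a generated DAG are accepted, passes to $\mathcal H$ too. Any word presenting the thinned DAG is a thinning of a word presenting the original DAG: put the deleted edges back on new, highest-numbered ports.

## 4. The construction is asymptotically optimal

The sets $R$ in Step 2 hold quadratically many bits of reachability information, as do the colourings of [1]. We now show that a quadratic exponent is unavoidable and determine its constant.

We use one outside result, due to Kleitman and Rothschild [5]: the number of topologies on $s$ points, equivalently the number of preorders on $s$ points, is $2^{(1/4+o(1))s^2}$.

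**Theorem 2.**

**(a)** *After the nodes on no accepted walk are removed, the generator $\mathcal H$ of Theorem 1 has at most $n\,2^{(1/4+o(1))s^2}$ nodes.*

**(b)** *For every $k\ge3$ there is a slice graph with $O(k^2)$ nodes and width at most $2k+3$ such that every Hasse diagram generator with the same partial order language, of any width, has at least $2^{k(k-2)}$ nodes. This slice graph has non-degenerate slices, uses three event labels and generates only simple DAGs.*

Taking $k=\lfloor(s-3)/2\rfloor$ shows that the worst-case blow-up factor is $2^{(1/4+o(1))s^2}$.

*Proof of (a).* Along an accepted walk, let $t(p)$ be the tail of the edge through the port $p$. A run reaches $(p,q)$ exactly when $p\ne q$ and there is a path from $t(p)$ to $q$, that is, when $p\neq q$ and $t(p)\le t(q)$. So $R$ is a preorder on at most $s$ points with its diagonal removed. Apply [5], and note that $s^{2s}=2^{o(s^2)}$. ∎

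*Proof of (b).* Let $M$ be the set of $k\times k$ zero-one matrices whose first column is all $0$ and whose last column is all $1$. Thus $|M|=2^{k(k-2)}$.

**The DAGs.** For $X,Y\in M$ we define a simple DAG $G(X,Y)$. Its events are listed in the following order.

- *Left half.* First comes $\bot$. Then, for each $i=1,\dots,k$, comes $a_i$ followed by the triples $c_{ij},u_{ij},b_{ij}$ for $j=1,\dots,k$.
- *Right half.* For each $i=1,\dots,k$ come the triples $c'_{ij},b'_{ij},u'_{ij}$ for $j=1,\dots,k$, followed by $a'_i$. Last comes $\top$.

The event $c_{ij}$ has label $X_{ij}$, the event $c'_{ij}$ has label $Y_{ij}$, and all other events have label $*$. The edges are:

1. the *row paths* $\bot\to a_i\to a'_i\to\top$;
2. the *column paths* $\bot\to b_{1j}\to\dots\to b_{kj}\to b'_{1j}\to\dots\to b'_{kj}\to\top$;
3. the *record path* from $\bot$ to $\top$ through all the $c_{ij}$ and $c'_{ij}$, in the listed order;
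4. the *side paths* $a_i\to u_{i1}\to\dots\to u_{ik}$ and $u'_{i1}\to\dots\to u'_{ik}\to a'_i$;
5. the *links* $u_{ij}\to b_{ij}$ when $X_{ij}=1$, and $b'_{ij}\to u'_{ij}$ when $Y_{ij}=0$.

Since $X_{ik}=1$ and $Y_{i1}=0$, the only source is $\bot$ and the only sink is $\top$. So the slices are non-degenerate.

Each cut meets the $2k+1$ paths in items 1–3, at most one side path and at most one link. Number its ports in this fixed order. The three slices of a triple then depend only on its position and its bit, and the other slices depend only on their position. So the DAGs $G(X,Y)$ are exactly those generated by a chain-shaped slice graph with a two-way choice at each triple whose bit is free. It has $O(k^2)$ nodes and width at most $2k+3$.

**Counting Hasse edges.** Let $\eta(X,Y)$ be the number of edges in the Hasse diagram of $G(X,Y)$. Since $G(X,Y)$ is simple, this is the number of its edges that have no detour.

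Whether an edge inside the left half has a detour depends only on $X$. For an edge inside the right half it depends only on $Y$. Among the edges between the halves, $b_{kj}\to b'_{1j}$ and $c_{kk}\to c'_{11}$ have no detour, because each is the only edge leaving its tail.

There remain the edges $a_i\to a'_i$. A detour for such an edge must follow the side path from $a_i$, take a link into some column $j$, and leave that column by the link $b'_{ij}\to u'_{ij}$. So a detour exists exactly when $X_{ij}=1$ and $Y_{ij}=0$ for some $j$. Hence there are functions $f$ and $g$ such that

$$\eta(X,Y)=f(X)+g(Y)-r(X,Y),\tag{1}$$

where $r(X,Y)$ is the number of rows $i$ in which $X_{ij}>Y_{ij}$ for some $j$.

**Cut and paste.** Consider any Hasse diagram generator with the same partial order language. Each of its words presents the Hasse diagram of some $G(X,Y)$. The events labelled $0$ or $1$ form a chain. So, however the word arranges the other events, it lists the bits of $X$ and then the bits of $Y$.

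For each $X\in M$ fix an accepted walk generating the Hasse diagram of $G(X,X)$. Write it as $\alpha_X\beta_X$, where $\alpha_X$ ends at the node that produces the $k^2$-th bit.

Suppose that $\alpha_X$ and $\alpha_Y$ end at the same node. Then $\alpha_X\beta_Y$ and $\alpha_Y\beta_X$ are accepted walks. Their bits show that they generate the Hasse diagrams of $G(X,Y)$ and $G(Y,X)$. The number of edges of a word is the sum, over its slices, of the number of wires entering the event. Therefore

$$\eta(X,Y)+\eta(Y,X)=\eta(X,X)+\eta(Y,Y).$$

By (1), and since $r(X,X)=r(Y,Y)=0$, we get $r(X,Y)+r(Y,X)=0$. This means $X=Y$. So the $2^{k(k-2)}$ walks $\alpha_X$ end at distinct nodes. ∎

## Credit for ideas

The model and the transitive reduction theorem are de Oliveira Oliveira's [1, 2]. So is the existence of a filter as in Lemma 2 [2]. Routing deleted edges along surviving paths is similar in spirit to the interlaced flows of [2], which route tokens along a Hasse diagram. Shrinking a graph to the image of a self-map is familiar from the theory of cores [6]. The cut-and-paste step is a fooling-set argument in the sense of [7].
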